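# Relaxation of Kicked Burgers Turbulence at Irrational Drift

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodically kicked inviscid Burgers flow with zero mean velocity generically reaches a periodic regime exponentially fast. At other mean velocities the fluid particles drift with an average speed $\omega$. For irrational $\omega$ convergence is known, but its speed is not, apart from special cases. We determine this speed for every $C^2$ kicking potential, every irrational $\omega$ and every initial velocity. The distance between the velocity potential and its limit is given by an explicit transform of Mather's $\beta$-function, up to an $o(1)$ error in the single parameter which depends on the initial data.

For almost every $\omega$ this yields an $O(1/n)$ decay after $n$ kicks, with an exact coefficient which is positive on KAM circles. For generic data the relaxation is never exponential. On hyperbolic cantori with one hole, which occur for all sufficiently strong kicks with a unique nondegenerate maximum, the logarithm of the distance is asymptotically $-\chi Q((1+o(1))n)$ for generic data. Here $\chi$ is the Lyapunov exponent and $Q(t)$ is the first order at which the Farey interval around $\omega$ is shorter than $1/t$. For the golden mean this is a stretched exponential of exponent $1/2$ with log-periodic steps.

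## 1 Introduction

The kicked Burgers equation
$$\partial_tu+u\,\partial_xu=g(x)\sum_j\delta(t-j),\qquad g=-G',\tag{1}$$
with a periodic potential $G$ and understood in the limit of vanishing viscosity, is a dissipative system whose long-time behavior is governed by an area-preserving map. Bec, Frisch & Khanin (2000) studied it for zero mean velocity and a potential with a unique nondegenerate maximum. They proved convergence to a unique periodic solution at the rate $e^{-\chi n}$, where $\chi$ is the Lyapunov exponent of a hyperbolic fixed point. They left nonzero mean velocity for later work. Khanin, Zhang & Zhang (2021) obtained exponential bounds which are uniform in the viscosity.

For arbitrary mean velocity, periodic solutions were constructed by Jauslin, Kreiss & Moser (1999), E (1999) and Sobolevskii (1999). The fixed point is then replaced by an Aubry–Mather set, whose rotation number $\omega$ we call the drift. Bernard & Roquejoffre (2004) and Bernard (2005) proved that all solutions become periodic, without giving a rate.

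Rates have been obtained when the minimizing set has a simple structure. Sánchez-Morgado (2015) proves exponential convergence when it consists of finitely many hyperbolic periodic orbits, which requires rational drift. Chen & Zhu (2026) find the rate $1/t$ for the autonomous counterpart. Wang & Yan (2012) give algebraic bounds for special Lagrangians with a quasi-periodic invariant torus. We know of no published rate for a general irrational drift, nor for any Aubry–Mather Cantor set (cantorus). Here we obtain the relaxation law for all irrational drifts, with no genericity, hyperbolicity or Diophantine assumption.

The law involves the shape of Mather's $\beta$-function near $\omega$. Aubry (1983) argued that in the hyperbolic regime the corner of $\beta$ at $p/q$ is exponentially small in $q$. Klempnauer & Schröder (2017) proved, for geodesic flows, strong convexity at KAM tori and a form of exponential flatness at hyperbolic sets. Shi & Xue (2026) use exponential flatness for twist maps. We prove a lower bound valid for every potential, together with an upper bound which matches it for hyperbolic cantori with one hole.

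Section 2 collects the variational background. Section 3 describes the results and the mechanism behind them, and Section 4 discusses their scope. Precise statements and proofs are in the Appendix.

## 2 The inviscid solution at nonzero mean velocity

Let $G\in C^2$ and $u_0\in L^1_{\rm loc}$ have period 1, and let $c=\int_0^1u_0\,dx$. Write $u_n=\phi_n'$ for the velocity just before the kick at time $n$. The entropy solution of (1) is given by
$$\phi_n(y)=\min_x\,[\phi_0(x)+A_n(x,y)],\qquad A_n(x,y)=\min\sum_{j=0}^{n-1}\Big[\tfrac12(x_{j+1}-x_j)^2-G(x_j)\Big],\tag{2}$$
where the second minimum is over paths from $x_0=x$ to $x_n=y$. A point $x$ achieving the first minimum is called a *foot* of $y$ at time $n$.

Minimizing paths satisfy
$$x_{j+1}-2x_j+x_{j-1}=g(x_j).\tag{3}$$
Thus $X_j=(x_j,x_j-x_{j-1})$ is an orbit of the area-preserving map $T(x,v)=(x+v+g(x),\,v+g(x))$.

Replacing two paths by their pointwise minimum and maximum does not increase their total action. This gives Aubry's crossing inequality
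$$A_n(x,y)+A_n(x',y')\le A_n(x,y')+A_n(x',y)\qquad(x\le x',\ y\le y').\tag{4}$$

### 2.1 Periodic solutions and Aubry–Mather sets

We use three known results. For the first two see Bangert (1988), Mather (1990) and Zavidovique (2023).

**F1.** For each $c$ there are a unique number $\alpha(c)$ and a continuous function $\Phi_c$ such that $\Phi_c(0)=0$, $\Phi_c(x+1)=\Phi_c(x)+c$ and
$$\Phi_c(y)=\min_x\,[\Phi_c(x)+A_1(x,y)]+\alpha(c).\tag{5}$$
The function $\alpha$ is convex, superlinear and $C^1$. Its Legendre transform $\beta$ is strictly convex and is differentiable at every irrational number.

We fix one $\Phi_c$ for each $c$. Then $v_c=\Phi_c'$ is a periodic solution, and its drift is $\omega=\alpha'(c)$. A minimizer $x$ in (5) is a *predecessor* of $y$. A sequence in which each point is a predecessor of the next is a *$c$-characteristic*.

**F2.** For irrational $\omega$, the recurrent minimizing orbits with rotation number $\omega$ form a compact invariant subset $\mathcal M$ of the cylinder, on which $T$ is uniquely ergodic. These *Mather orbits* are $c$-characteristics. The set $\mathcal M$ projects injectively onto a set $M$ which is the circle or a Cantor set. The induced dynamics on $M$ is the restriction of a circle homeomorphism with rotation number $\omega$.

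We use the same letters for the periodic lifts of these sets. When $M$ is a Cantor set, an orbit of gaps is called a *hole*. Let $\chi\ge0$ be the Lyapunov exponent of the invariant measure on $\mathcal M$. By the theorem of Furman (1997) on uniquely ergodic systems:

**F3.** $k^{-1}\ln\max_{\mathcal M}\|DT^{\pm k}\|\to\chi$ as $k\to\infty$.

### 2.2 Phases and surviving particles

From now on $\omega$ is irrational. In the Appendix we construct a continuous nondecreasing *phase* $\Theta$, with $\Theta(x+1)=\Theta(x)+1$, which increases by exactly $\omega$ at each step of a $c$-characteristic.

Let $\Sigma_n$ be the set of all feet at time $n$. These sets are closed, periodic, nonempty and decreasing. Their intersection $\Sigma$ consists of the particles which survive forever. They are the analogues of the divides of an unforced conservation law (Dafermos 2016). The initial velocity will enter only through
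$$\ell=\ell(u_0)=\text{length of the longest interval in }\mathbb R\setminus\Theta(\Sigma),\qquad 0\le\ell\le1.$$

## 3 Relaxation to the periodic solution

We measure the distance to the periodic solution by
$$d_n=\sup_{a<b}\Big|\int_a^b(u_n-v_c)\,dx\Big|,\qquad E_n=\int_0^1|u_n-v_c|\,dx.$$
The arguments of this section are heuristic. The conclusions are proved in the Appendix.

### 3.1 The general law

Set
$$D(\delta)=\beta(\omega+\delta)-\beta(\omega)-c\,\delta,$$
and let $H(s)$ be the level for which the interval $\{D\le H(s)\}$ has length $s$.

A path whose phase advances by $n\omega+\sigma$ in $n$ steps should pay an excess action close to $nD(\sigma/n)$. Consider two neighboring survivors whose phases differ by $\ell$. Paths issued near the left one slip forward in phase, and those issued near the right one slip backward. The two families meet at a shock, where their excess actions agree and their slips differ by $\ell$. This suggests
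$$d_n=n\,H\!\left(\frac{\ell+o(1)}{n}\right).\tag{6}$$

Formula (6) holds without further assumptions, and $\ell=1$ for generic data. For $G=0$ it reduces to the sawtooth decay $\ell^2/(8n)$ (cf. Lax 1957). It does not follow from the usual homogenization estimate $A_n(x,y)=n\beta((y-x)/n)+O(1)$, whose error exceeds the quantity sought. The main step is to show that, in terms of phases, this error can be moved into the argument of $D$, where it becomes $o(1/n)$.

### 3.2 Invariant circles and cantori

Wherever $\beta$ is twice differentiable, (6) gives $nd_n\to\ell^2\beta''(\omega)/8$.

For cantori the answer is arithmetic. Among the fractions with denominator at most $N$, take the two consecutive ones which enclose $\omega$. They bound the *Farey interval of order $N$*. If their denominators are $q$ and $q'$, its length is $1/\tau(N)$ with $\tau(N)=qq'$. Put
$$Q(t)=\min\{N:\ \tau(N)>t\}.$$

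A hyperbolic cantorus with one hole can be covered by $N$ arcs of length about $e^{-\chi N/2}$. A jump within an arc costs the square of that length. Such jumps produce closed circuits of period at most $N$, which realize the drifts in the Farey interval. Hence $D$ is at most about $e^{-\chi N}$ there. Outside the interval it turns out to be at least about that large. For generic data we obtain
$$\ln(1/E_n)=(\chi+o(1))\,Q\big((1+o(1))n\big).\tag{7}$$

For the golden mean, $Q(t)=F_{k+1}$ when $F_{k-1}F_k\le t<F_kF_{k+1}$, where the $F_k$ are the Fibonacci numbers. On a logarithmic scale the distance therefore stalls, and then drops abruptly near each of the times $F_kF_{k+1}$.

## 4 Concluding remarks

At irrational drift, hyperbolicity of the minimizing set does not give exponential relaxation. The Lyapunov exponent still sets the scale, but time is replaced by $Q(n)$, which is at least $\sqrt n$ and is always $o(n)$.

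Some questions are left open. For $m\ge2$ holes the law (6) remains exact, but our explicit bounds on its exponent differ by a factor $m$. For nonuniformly hyperbolic cantori we have only the lower bound in explicit form. The constant in (6) is exact for $d_n$, whereas $E_n$ is controlled up to a factor. We have not treated rational drift, positive viscosity, or the statistics of gradients.

## APPENDIX

### Statement of the results for irrational drift

Let $G\in C^2$ be 1-periodic, let $\omega=\alpha'(c)$ be irrational, and let $u_0$ have mean $c$. Below, $\eta\in(0,1)$ is arbitrary and $\gamma=(1+\sqrt5)/2$.

**S1.** There is $n_0$, independent of $u_0$, such that $d_n\le nH((1+\eta)/n)$ for $n\ge n_0$. The right side tends to zero.

**S2.** For every $u_0$ and all large $n$,
$$nH\Big(\frac{(\ell-\eta)_+}{n}\Big)\le d_n\le nH\Big(\frac{\ell+\eta}{n}\Big),\qquad 2d_n\le E_n\le\frac{30}{\eta}\,nH\Big(\frac{\ell+\eta}{n}\Big).$$

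**S3.** The data with $\ell=1$ form a dense $G_\delta$ set among the $L^1$ data of mean $c$, and likewise among the $C^k$ data. If $G$ and $u_0$ are analytic, then $\ell>0$ unless $u_0=v_c$.

**S4.** If $\beta$ has a second-order Taylor expansion at $\omega$, as it does for almost every $\omega$, then $nd_n\to\ell^2\beta''(\omega)/8$ and $E_n=O(1/n)$. Here $\beta''(\omega)>0$ if $\Theta$ is Lipschitz. This is the case when $\mathcal M$ is a circle on which $T$ is $C^1$-conjugate to a rotation.

**S5.** If $\ell>0$, then for all large $n$
$$d_n\ge\exp\big[-(\chi+\eta)\,Q\big((1+\eta)n/\ell\big)\big].$$
In particular $n^{-1}\ln d_n\to0$ and $\liminf n^{-1/2}\ln(1/d_n)\le\chi\sqrt{\gamma/\ell}$.

**S6.** Let $\mathcal M$ be a uniformly hyperbolic cantorus. Its number $m$ of holes is finite. If $\ell>0$, then for all large $n$
$$E_n\le\exp\big[-(\chi/m-\eta)\,Q\big((1-\eta)n/\ell\big)\big].$$
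For $m=\ell=1$, S5 and S6 give (7). If in addition $\omega=1/\gamma$, the lower and upper limits of $n^{-1/2}\ln(1/E_n)$ are $\chi\gamma^{1/2}$ and $\chi\gamma^{3/2}$.

**S7.** Suppose that $\{G\ge\max G-1/4\}$ is, modulo 1, a single interval on which $G''<0$. Then S6 applies with $m=1$ for every irrational $\omega$. This covers all large multiples of a potential with a unique nondegenerate maximum, and $G=(K/4\pi^2)\cos2\pi x$ for $K>\pi^2$.

### Proof

We write $D_n(\sigma)=nD(\sigma/n)$ and $H_n(s)=nH(s/n)$. The length of a sublevel interval of $D$ is a concave function of the level. Hence $H$ is convex and increasing with $H(0)=0$, and so it is superadditive. Also, for $\sigma,\sigma'\ge0$,
$$H_n(\sigma+\sigma')\ \text{ lies between }\ D_n(\sigma)\ \text{ and }\ D_n(-\sigma').\tag{A.1}$$
Since $D'(0)=0$, it follows that $H_n(s)\to0$ for fixed $s$.

#### Cost and drift

For any $c'$ put $\omega'=\alpha'(c')$, $\delta=\omega'-\omega$ and
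$$a_n^{c'}(x,y)=A_n(x,y)+n\alpha(c')+\Phi_{c'}(x)-\Phi_{c'}(y).$$
This function is nonnegative and satisfies (4). It vanishes exactly when $x,y$ are the ends of a $c'$-characteristic with $n$ steps. We call $a_n=a_n^c$ the *cost*.

For $c'\ne c$ let $R_{c'}=(\Phi_{c'}-\Phi_c)/(c'-c)$. Legendre duality gives $D(\delta)=(c'-c)\omega'-\alpha(c')+\alpha(c)$, so that
$$a_n(x,y)=a_n^{c'}(x,y)+nD(\delta)+(c'-c)\big[R_{c'}(y)-R_{c'}(x)-n\omega'\big].\tag{A.2}$$

Every $c'$-characteristic satisfies
$$|x_n-x_0-n\omega'|\le1.\tag{A.3}$$
Indeed, by (4) the smallest and the largest predecessor are nondecreasing functions of $y$, and they commute with integer shifts. Each such map $P$ has a number $\rho$ with $|y-P^ny-n\rho|\le1$ for all $y,n$. Comparing $a_n^{c''}(P^ny,y)\ge0$ with $a_n^{c'}(P^ny,y)=0$ as $n\to\infty$ gives $\alpha(c'')-\alpha(c')\ge(c''-c')\rho$ for all $c''$. Thus $\rho=\omega'$. Any characteristic ending at $y$ lies between the two extreme ones, which proves (A.3).

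By (A.2) and (A.3), the mean of $a_1(x_j,x_{j+1})$ along a backward-infinite $c'$-characteristic equals $D(\delta)$.

We also record a comparison rule. Let $\phi,\tilde\phi$ evolve by (2), and let $y<\tilde y$. If a $\tilde\phi$-foot of $\tilde y$ lies to the left of a $\phi$-foot of $y$, then exchanging the feet and using (4) gives
$$(\tilde\phi_n-\phi_n)(y)\le(\tilde\phi_n-\phi_n)(\tilde y).\tag{A.4}$$

#### Construction of the phase

The ordering of the solutions $v_c$ is known (Arnaud & Zavidovique 2023), and $\partial_c\Phi_c$ is the classical angle variable. We prove what is needed here.

Since $\beta$ is differentiable at $\omega$, the numbers $c'-c$ and $\delta$ have the same sign and tend to zero together. By (A.3) and (A.4) with $n$ large, $R_{c'}$ is nondecreasing. Moreover $R_{c'}(0)=0$ and $R_{c'}(x+1)=R_{c'}(x)+1$.

If $x$ is a predecessor of $y$ for $c$, then (A.2) gives
$$(c'-c)\,[R_{c'}(y)-R_{c'}(x)]\le\alpha(c')-\alpha(c).$$
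By Helly's theorem, any sequence $c'\downarrow c$ or $c'\uparrow c$ has a subsequence along which $R_{c'}$ converges pointwise. The limit $R$ satisfies $R(y)-R(x)\le\omega$ for all such pairs in the first case, and $R(y)-R(x)\ge\omega$ in the second.

Fix a $c$-characteristic $(y_j)_{j\le0}$. The sequence $R(y_j)-j\omega$ is bounded and monotone, so it has a limit $r$ as $j\to-\infty$. Since $\omega$ is irrational, the values $R(y_j+k)$ with $j\le-J$ and $k\in\mathbb Z$ are dense for every $J$. Thus $R$ is continuous.

Let $\tilde R,\tilde r$ come from another limit. Given $x$ and $\varepsilon>0$, choose $j$ very negative and $k$ with $R(x)<R(y_j+k)<R(x)+\varepsilon$. Then $x<y_j+k$, so $\tilde R(x)\le R(x)+\tilde r-r+2\varepsilon$. By symmetry $\tilde R-R$ is constant, hence zero.

Therefore $R_{c'}$ converges as $c'\to c$ to a continuous function $\Theta$, uniformly by monotonicity. Both inequalities hold for $\Theta$. So the *slip*
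$$\sigma_n(x,y)=\Theta(y)-\Theta(x)-n\omega$$
vanishes whenever $a_n(x,y)=0$. The set $\Theta(M)$ is closed and invariant under adding $1$ and $\omega$. Hence there are Mather orbits with any prescribed phase.

For irrational $\omega'$, let $\Theta_{c'}$ be the phase constructed in the same way at $c'$. We claim that $\Theta_{c'}\to\Theta$ uniformly as $c'\to c$.

Take $c'$-characteristics $(y'_j)_{j\le0}$ with $y'_0=0$. Since $\Phi_{c'}\to\Phi_c$ locally uniformly, any limit point $x$ of $y'_j$, for fixed $j<0$, has $a_{|j|}(x,0)=0$. Hence $\Theta(y'_j)\to j\omega$, and also $\Theta_{c'}(y'_j)=j\omega'\to j\omega$. Choose $J$ so that the numbers $j\omega+k$, with $-J\le j\le0$ and $k\in\mathbb Z$, meet every open interval of length $\varepsilon$. For $c'$ near $c$, both monotone functions are within $\varepsilon$ of $j\omega+k$ at $y'_j+k$. They then differ by at most $3\varepsilon$ everywhere, which proves the claim.

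#### The cost of a phase slip

For $n\ge n_0(\eta)$ the following two estimates hold.

**(a)** For every $y$ and $|\sigma|\le3$ there is $x$ with $|\sigma_n(x,y)-\sigma|<\eta$ and $a_n(x,y)\le D_n(\sigma)$.

**(b)** If $0\le\sigma\le3$ and $\pm\sigma_n(x,y)\ge\sigma+\eta$, then $a_n(x,y)\ge D_n(\pm\sigma)$.

Take $n$ so large that $R_{c'}$ and $\Theta_{c'}$ are within $\eta/16$ of $\Theta$ whenever $\omega'$ is irrational and $0<|n\delta|\le4$. For such $c'$ we have $c'-c=D'(\delta)$. We treat positive slips, the other sign being symmetric.

In (a), if $\sigma<\eta$ use a $c$-characteristic. Otherwise choose an irrational $\omega'$ with $n\delta\in(\sigma-\eta/2,\sigma-\eta/4)$. Let $x$ be the start of an $n$-step $c'$-characteristic ending at $y$. Then $\Theta_{c'}(y)-\Theta_{c'}(x)=n\omega'$. So the slip is within $\eta/8$ of $n\delta$, and the bracket in (A.2) is at most $\eta/4$. By convexity,
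$$a_n(x,y)\le nD(\delta)+\tfrac{\eta}{4}D'(\delta)\le D_n(n\delta+\eta/4)\le D_n(\sigma).$$

In (b), choose an irrational $\omega'$ with $n\delta\in(\sigma,\sigma+\eta/2)$. The bracket in (A.2) is then positive, so $a_n(x,y)\ge nD(\delta)\ge D_n(\sigma)$.

#### The relaxation law

Here we take $\eta<1/15$ and rename it at the end. The function $w_n=\phi_n+n\alpha(c)-\Phi_c$ is periodic and satisfies
$$w_n(y)=\min_x\,[w_0(x)+a_n(x,y)],\qquad d_n=\max w_n-\min w_n.$$
Since $a_1\ge0$ and every point has a predecessor, $\min w_n$ is nondecreasing and $\max w_n$ is nonincreasing.

Suppose that $x'$ is a foot of $y'$ and that $(x-x')(y-y')\le0$. Combining $w_n(y)\le w_0(x')+a_n(x',y)$ with (4) gives
$$w_n(y)+a_n(x,y')\le w_n(y')+a_n(x,y).\tag{A.5}$$

For $0<s\le3$ let $[\sigma_-,\sigma_+]=\{D_n\le H_n(s)\}$. Given $y$, estimate (a) provides points $x_\pm$ with
$$a_n(x_\pm,y)\le H_n(s),\qquad\Theta(x_-)-\Theta(x_+)>s-2\eta.$$
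If $y'$ has a foot in $[x_+,x_-]$, we may apply (A.5) with $x=x_+$ when $y'\le y$, and with $x=x_-$ otherwise. In both cases
$$w_n(y)\le w_n(y')+H_n(s).\tag{A.6}$$

*Uniform bound.* For $s=1+2\eta$ the interval $[x_+,x_-]$ is longer than 1, so it contains a foot of a minimum point of $w_n$. This proves S1.

Consequently $w_n$ converges uniformly to a constant $w_\infty$, with $\min w_n\le w_\infty\le\max w_n$. Along a Mather orbit $z$ the sequence $w_j(z_j)$ is nonincreasing. Hence
$$w_n\ge w_\infty\quad\text{on }M,\ \text{for all }n\ge0.\tag{A.7}$$

*Upper bound on $w_n$.* For $s=\ell+2\eta$ the interval $[x_+,x_-]$ contains a point $x'\in\Sigma$. For each $n'>n$, follow a minimizing path of length $n'$ issued from $x'$ up to its position $y'$ at time $n$. Then $x'$ is a foot of $y'$, and $w_n(y')\le\max w_{n'}$. Letting $n'\to\infty$ in (A.6) gives
$$\max w_n\le w_\infty+H_n(\ell+2\eta).$$

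*Lower bound on $w_n$.* Let $x'$ be a foot of $y'$. Suppose first that $\sigma_n(x',y')\ne0$. Take a Mather orbit with $\Theta(z_0)$ strictly between $\Theta(x')$ and $\Theta(y')-n\omega$. Then (A.5) applies to $(x,y)=(z_0,z_n)$, and with (A.7) it gives
$$w_n(y')\ge w_\infty+a_n(z_0,y')\ge w_\infty.$$
Choosing $\Theta(z_0)$ close to $\Theta(x')$ and using (b), we get for $0\le\sigma\le3$
$$\pm\sigma_n(x',y')>\sigma+\eta\quad\Longrightarrow\quad w_n(y')\ge w_\infty+D_n(\pm\sigma).\tag{A.8}$$

Suppose now that the slip is zero. By (A.1), one of $D_n(\pm2\eta)$ is at most $H_n(4\eta)$. Say it is $D_n(2\eta)$, the other case being symmetric. Take $y\in M$ with $\Theta(y)=\Theta(y')+\eta$, and take $x$ from (a) with $\sigma=2\eta$. Then $y>y'$ and $x<x'$, so (A.5) and (A.7) give $w_n(y')\ge w_\infty-H_n(4\eta)$.

Altogether, by superadditivity,
$$d_n\le H_n(\ell+2\eta)+H_n(4\eta)\le H_n(\ell+6\eta).\tag{A.9}$$

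*Lower bound on $d_n$.* Assume $\ell>4\eta$, and let $(\theta,\theta+\ell)$ be disjoint from $\Theta(\Sigma)$. By compactness, $\Theta(\Sigma_n)$ misses $[\theta+\eta,\theta+\ell-\eta]$ for large $n$. Take $s=\ell-4\eta$ and choose $y'$ with $\Theta(y')=n\omega+\theta+\sigma_++2\eta$. A foot of $y'$ then has slip greater than $\sigma_++\eta$ or less than $\sigma_--\eta$. By (A.8), $d_n\ge H_n(\ell-4\eta)$.

*The velocity.* Since $E_n$ is the total variation of $w_n$ over a period, $E_n\ge2d_n$.

For the upper bound take $s=\ell+7\eta$. By (A.8) and (A.9), the slip from any foot lies in $[\sigma_--\eta,\sigma_++\eta]$. Choose an irrational $\omega'$ with $n\delta\in(\sigma_++2\eta,\sigma_++3\eta)$. The $c'$-characteristics have slip at least $n\delta-\eta/8$. So (A.4) applies with $\tilde\phi_0=\Phi_{c'}$ whenever $y<\tilde y$ and $\Theta(\tilde y)-\Theta(y)<\eta/2$. Hence $u_n\le v_{c'}$ almost everywhere. Since also $v_c\le v_{c'}$,
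$$\int_0^1(u_n-v_c)_+\,dx\le c'-c=D'(\delta)\le\eta^{-1}D_n(\sigma_++4\eta).$$
In the same way, the integral of the negative part is at most $\eta^{-1}D_n(\sigma_--4\eta)$. The two integrals are equal, so (A.1) gives $E_n\le2\eta^{-1}H_n(\ell+15\eta)$. This proves S2.

#### Generic and analytic initial data

The continuous function $x\mapsto\min_y[w_0(x)+a_n(x,y)-w_n(y)]$ is nonnegative and vanishes exactly on $\Sigma_n$. It depends continuously on $w_0$ in the uniform norm. A compact interval missed by $\Theta(\Sigma)$ is missed by some $\Theta(\Sigma_n)$, and so it is still missed for nearby data. Thus $\ell$ is lower semicontinuous, and $\{\ell=1\}$ is a $G_\delta$ set.

For density, pick $x_*\in\Sigma$ and add $b(x)=\varepsilon\sin^2\pi(x-x_*)$ to $\phi_0$. The new solution satisfies $\tilde w_n\ge w_n$, with equality at any point having $x_*$ as a foot. Hence $\tilde w_\infty=w_\infty$. If $x\in\tilde\Sigma$, then for each $n$ some $y$ has $\tilde w_n(y)\ge w_n(y)+b(x)$, which forces $b(x)=0$. Therefore $\tilde\Sigma=x_*+\mathbb Z$ and $\tilde\ell=1$.

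Now let $G,u_0$ be analytic and $\ell=0$, so that $\Theta(\Sigma)=\mathbb R$. Only countably many values of $\Theta$ have more than one preimage. Take a Mather orbit $z$ whose phases avoid these values. Then every $z_j$ lies in $\Sigma$. On $\Sigma$ we have $w_0\le w_\infty$, so (A.7) gives
$$w_\infty\le w_1(z_{j+1})\le w_0(z_j)\le w_\infty.$$
Thus $z_j$ is a foot of $z_{j+1}$ at time 1, and $z_{j+1}=f(z_j)$ with $f(x)=x+u_0(x)+g(x)$.

By (3), the identity $u_0(f(x))=f(x)-x$ holds at every $z_j$. By analyticity it holds everywhere. It shows that $f$ is injective, so the foot of $y$ is $f^{-1}(y)$ and $u_1(y)=y-f^{-1}(y)=u_0(y)$. By S1, $u_0=v_c$. This proves S3.

#### The cost of crossing a Mather orbit

Put $\kappa=2+\max|G''|$. Let $x$ satisfy (3), let $z$ be a Mather orbit, and set $e_j=x_j-z_j$. If $e_je_{j+1}\le0$, then
$$\sum_{i=j-1}^{j+1}a_1(x_i,x_{i+1})\ge\frac{\max(e_j^2,e_{j+1}^2)}{2\kappa}.\tag{A.10}$$
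To see this, exchange the two paths between times $j$ and $j+1$. Since $z$ costs nothing and costs are nonnegative, (4) shows that the left side is at least the cost of $(x_{j-1},x_j,z_{j+1},z_{j+2})$. As a function of the two interior points, that cost is nonnegative and $C^2$, because the terms in $\Phi_c$ at those points cancel. Its pure second derivatives are at most $\kappa$. By (3), its first derivatives are $e_{j+1}$ and $-e_j$. A nonnegative function $F$ with $F''\le\kappa$ satisfies $F\ge F'^2/(2\kappa)$, which gives (A.10).

Suppose $\Theta$ has Lipschitz constant $L$, and follow a backward-infinite $c'$-characteristic. A step with slip $\sigma\ne0$ crosses all Mather orbits whose phase lies strictly between $\Theta(x_j)$ and $\Theta(x_j)+\sigma$. So the left side of (A.10) is at least $\sigma^2/(2\kappa L^2)$. The mean slip is $\delta$ and the mean cost is $D(\delta)$. Averaging gives $D(\delta)\ge\delta^2/(6\kappa L^2)$.

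On a circle which is $C^1$-conjugate to a rotation, $\Theta$ is the conjugacy up to a constant, so it is Lipschitz. Finally, a second-order expansion of $\beta$ and (A.1) give $H(s)=\beta''(\omega)s^2/8+o(s^2)$. With S2 this proves S4.

#### A lower bound for every potential

Fix $\varepsilon>0$. There is $C$ such that, for $Z\in\mathcal M$, $X\in\mathbb R^2$ and $k\in\mathbb Z$,
$$\min\big(1,|T^kX-T^kZ|\big)\le Ce^{(\chi+\varepsilon)|k|}\,|X-Z|.\tag{A.11}$$
Indeed, by F3 there are $k_0,r_0$ with $\|DT^{\pm k_0}\|\le e^{(\chi+\varepsilon)k_0}$ within distance $r_0$ of $\mathcal M$. If $e^{(\chi+\varepsilon)|k|}|X-Z|\le r_0$, iterate this bound and use the Lipschitz constants of $T^{\pm1}$ for the remaining steps. Otherwise (A.11) holds with $C=1/r_0$.

We claim that there is $C_\varepsilon$ such that
$$D(\delta)\ge C_\varepsilon^{-1}e^{-(\chi+\varepsilon)q}\Big(\omega+\delta-\frac pq\Big)^2\qquad\text{if}\quad\omega<\frac pq<\omega+\delta\le\frac{p+1}q,\tag{A.12}$$
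and symmetrically for $\delta<0$.

Cut a backward-infinite characteristic with drift $\omega+\delta$ into blocks of $q$ steps. For the block starting at time $i$ put $b=x_{i+q}-x_i-p$. By (A.3), $b\le2$, and the mean of $b$ over the blocks is $q(\omega+\delta)-p$.

Consider a block with $b>0$. Along a Mather orbit, $z_{kq}-kp$ runs from $+\infty$ to $-\infty$ as $k$ increases. After integer shifts in time and space we may therefore arrange that
$$z_i\ge x_i+b/2\ge z_{i+q}-p.$$
Then $e_i\le-b/2$ and $e_{i+q}\ge b/2$, so $e_j\le0\le e_{j+1}$ at some step of the block. The time $j+1$ is within $q/2$ of one end of the block. Hence (A.11) gives
$$3\max(|e_j|,|e_{j+1}|)\ge|X_{j+1}-Z_{j+1}|\ge\frac b{2C}\,e^{-(\chi+\varepsilon)q/2}.$$
By (A.10), the three steps around $j$ cost at least a constant times $b^2e^{-(\chi+\varepsilon)q}$. No step is counted for more than three blocks. The mean cost per block is $qD(\delta)$, and the mean of $b_+^2$ is at least $(q(\omega+\delta)-p)^2$. This proves (A.12).

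Take $s=(1+\eta)/\tau(N)$. The interval $\omega+\{D\le H(s)\}$ contains $\omega$ and has length $s$. So it extends at least $\eta/(2\tau(N))$ beyond one end of the Farey interval of order $N$. Apply (A.12) at that distance from that end, using $q\le N$ and $\tau(N)\le N^2$. For large $N$ we obtain
$$H\Big(\frac{1+\eta}{\tau(N)}\Big)\ge e^{-(\chi+\eta)N}.\tag{A.13}$$

Let $N=Q((1+\eta)n/\ell)$. For a small fixed $\eta'$ we have $(\ell-\eta')/n\ge(1+\eta/2)/\tau(N)$. So S2 and (A.13), used with $\eta/2$, give the main inequality of S5.

It remains to estimate $Q$. The denominators $q\le q'$ of the Farey interval of order $N$ satisfy $q+q'>N$, and $q\to\infty$. Hence $\tau(N)/N\to\infty$, that is, $Q(t)=o(t)$.

The pair following $(q,q')$ is $(q,q+q')$ or $(q',q+q')$. The second case occurs infinitely often, and it changes the ratio $r=q/q'$ into $1/(1+r)$. One of these two ratios is at least $1/\gamma$. Thus $\tau(N)\ge N^2/\gamma$ infinitely often, and $\liminf Q(t)/\sqrt t\le\sqrt\gamma$. This completes S5.

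#### The upper bound for hyperbolic cantori

We first show that if $M$ is covered, modulo 1, by $N$ arcs of length at most $r$, then
$$H(1/\tau(N))\le\kappa r^2/2.\tag{A.14}$$
Closing orbits along short cycles of a finite graph is an idea used in ergodic optimization by Bressaud & Quas (2007).

Choose lifts $B_1,\dots,B_N$ of the arcs. Follow a Mather orbit, writing $z_j\in B_{i_j}+k_j$. Step $j$ defines an arrow from $i_j$ to $i_{j+1}$ with bounded integer weight $k_{j+1}-k_j$. The first $n$ arrows split into simple cycles and fewer than $N$ leftover arrows, and their total weight is $n\omega+O(1)$. A simple cycle has a length $q\le N$ and a weight $p$. Only finitely many ratios $p/q$ occur, and none equals $\omega$. Hence some cycle has $p/q>\omega$ and some cycle has $p/q<\omega$.

Translating the steps of such a cycle by integers gives pairs $(x_i,y_i)$, $i\in\mathbb Z$, with
$$a_1(x_i,y_i)=0,\qquad|y_{i-1}-x_i|\le r,\qquad y_{i+q}=y_i+p.$$
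By (5), $\Phi_c(x)-x^2/2$ is concave, and so $a_1(x,y_i)-\kappa x^2/2$ is concave in $x$. Since $a_1(\cdot,y_i)$ attains its minimum $0$ at $x_i$, we get $a_1(y_{i-1},y_i)\le\kappa r^2/2$.

Summing (A.2) over a period with $\omega'=p/q$ now gives $D(p/q-\omega)\le\kappa r^2/2$. The two fractions so obtained enclose the Farey interval of order $N$. By convexity this proves (A.14).

Now let $\mathcal M$ be a uniformly hyperbolic cantorus, and fix $0<\varepsilon<\chi$. We refine the covering of MacKay (1987) by keeping track of the exponent.

By unique ergodicity, the growth rates along the continuous stable and unstable directions converge uniformly to $\mp\chi$. So for some $k$, every tangent vector at a point of $\mathcal M$ is stretched by at least $2\Lambda$ under $T^k$ or under $T^{-k}$, where $\Lambda=e^{(\chi-\varepsilon)k}$. By continuity of $DT$, the distances $\rho_i$ between two Mather orbits at the times $ik$ satisfy $\max(\rho_{i-1},\rho_{i+1})\ge\Lambda\rho_i$ whenever $\rho_i$ is small. Once the distance has grown in one time direction, it must keep growing in that direction while it stays small. Hence there are $r_1,C$ such that any two Mather orbits satisfy
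$$|z_j-z'_j|\le r_1\ \text{ for }|j|\le L\quad\Longrightarrow\quad|z_0-z'_0|\le Ce^{-(\chi-\varepsilon)L}.\tag{A.15}$$

In particular, every hole contains a gap longer than $r_1$, so $m$ is finite. Index the gaps of each hole by time $j\in\mathbb Z$. Since $M$ is nowhere dense, removing the gaps with $|j|\le J$ leaves arcs shorter than $r_1$ when $J$ is large enough.

Removing the gaps with $|j|\le J+L$ leaves $m(2J+2L+1)$ arcs. Their images at times between $-L$ and $L$ contain no gap with $|j|\le J$, so (A.15) applies to their endpoints. Taking $L=N/(2m)-O(1)$ in (A.14), we find for large $N$
$$H(1/\tau(N))\le e^{-(\chi/m-\eta/2)N}.\tag{A.16}$$

Let $N=Q((1-\eta)n/\ell)-1$. For a small fixed $\eta'$ we have $(\ell+\eta')/n\le1/\tau(N)$. By S2, $E_n\le(30/\eta')\,nH(1/\tau(N))$. Since $Q(t)>\sqrt t$, the prefactor is absorbed in the exponent of (A.16). The limits for the golden mean follow from the Fibonacci expression for $Q$ in §3.2. This proves S6.

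#### Strong kicks

Let $B$ be the interval in S7, so that $G''\le-\mu<0$ on $B$ for some $\mu$. A point $z_j$ of a Mather orbit minimizes $(x-\bar z)^2-G(x)$, where $\bar z=(z_{j-1}+z_{j+1})/2$. Some maximum point of $G$ lies within $1/2$ of $\bar z$, so $G(z_j)\ge\max G-1/4$. Hence $M\subset B+\mathbb Z$, and $M$ is a Cantor set.

The linearization of (3) is $e_{j+1}+e_{j-1}=(2-G''(z_j))e_j$. If $|e_j|\ge|e_{j-1}|$, then $|e_{j+1}|\ge(1+\mu)|e_j|$, and the same holds backward in time. This cone condition gives uniform hyperbolicity, as in Goroff (1985).

Suppose that the two ends of a gap stayed in a common translate of $B$ at all times. The bounded positive widths $e_j$ would then satisfy $e_{j+1}+e_{j-1}\ge(2+\mu)e_j$ for all $j$, which is impossible on taking suprema. So every hole includes the single gap which contains the complement of $B$ on the circle. Thus $m=1$, and S7 is proved. ∎
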